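\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}
\title{$D$-simple singularities with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13N10; Secondary 14B05, 14J45, 14L30.}
\keywords{Differential operators, $D$-simplicity, torus action, Dunkl operators, simple singularities, Fano manifolds.}

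\begin{abstract}
We determine which normal affine varieties with a torus action of complexity one have a coordinate ring that is simple under its differential operators. The answer is a platonic inequality on the fibers of the quotient map. The same method shows that a Brieskorn--Pham singularity of dimension at least two is $D$-simple exactly when it is of type $ADE$. It also shows that bigness of the tangent bundle, which is necessary for the $D$-simplicity of a cone, is not sufficient for Fano manifolds of any dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finitely generated domain over $\C$ and let $D(R)$ be its ring of differential operators. One says that $R$ is \emph{$D$-simple} if it is a simple $D(R)$-module, that is, if every nonzero element is sent to $1$ by some operator. Regular rings have this property. The cone over a smooth plane cubic does not, by Bernstein, Gelfand and Gelfand \cite{BGG72}. We are concerned with the problem of deciding which singularities are $D$-simple.

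In positive characteristic there is a good answer: an $F$-finite $F$-pure domain is $D$-simple if and only if it is strongly $F$-regular \cite{Sm95}. Over $\C$, Levasseur and Stafford \cite{LS89} asked whether rational singularities suffice. Hsiao \cite{Hs15} observed that a projective manifold with a $D$-simple section ring has big tangent bundle, and Mallory \cite{Ma21} used this to give a negative answer, the cone over a smooth cubic surface. By H\"oring, Liu and Shao \cite{HLS22}, the same obstruction applies to all smooth hypersurfaces of degree at least three and dimension at least two. On the positive side, direct summands of regular rings are $D$-simple \cite{Sm95}.

Thus there is a necessary condition and a sufficient one. All toric varieties are $D$-simple, and operators on graded surface singularities were studied in \cite{Le89}. To our knowledge the problem has remained open for the next class, the varieties with a torus action of complexity one in arbitrary dimension. Neither was it known whether, for Fano manifolds, Hsiao's condition is also sufficient. We settle both questions.

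Let $X=\Spec R$ be normal, with an effective action of a torus $\T$ of dimension $\dim X-1$. Let $C$ be the smooth projective curve with function field $\C(X)^{\T}$. An invariant prime divisor $E\subset X$ \emph{lies over} $p\in C$, with multiplicity $\mu_E\ge1$, if $\ord_E$ restricts to $\mu_E\ord_p$ on $\C(C)$. Put
\[
M_p=\sum_{E\text{ over }p}\mu_E .
\]
This number equals $1$ for all but finitely many $p$. Our main result, proved as Theorem~\ref{thm:one}, is the following.

\begin{thm}\label{intro:one}
The ring $R$ is $D$-simple if and only if either $M_p=0$ for some $p\in C$, or $C\simeq\P^1$, all $M_p$ are positive and
\[
\sum_{p\in C}\Big(1-\frac1{M_p}\Big)<2 .
\]
\end{thm}

Log terminal singularities of complexity one are characterized by the same inequality with the \emph{largest} multiplicity over $p$ in place of $M_p$ \cite{LiS13}. The passage from the maximum to the sum accounts for the gap between the two notions. For example, $uv=x^4+y^4$ is a terminal Gorenstein threefold singularity. It has four points with $M_p=2$, so it is not $D$-simple.

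Hypersurfaces defined by sums of monomials can be treated in any complexity. The next statement collects Corollary~\ref{cor:ADE} and Theorem~\ref{thm:sums}.

\begin{thm}\label{intro:sums}
Every simple hypersurface singularity of dimension at least two is $D$-simple. Moreover, let $f_1,\dots,f_r$, $r\ge3$, be monomials in disjoint sets of variables, of degrees $M_i\ge2$. Then the hypersurface $f_1+\dots+f_r=0$ is $D$-simple if and only if the singularity $x_1^{M_1}+\dots+x_r^{M_r}=0$ is simple.
\end{thm}

In particular, a Brieskorn--Pham ring of dimension at least two which is not of type $ADE$ is not a direct summand of any finitely generated regular domain.

Our last result, which is Theorem~\ref{thm:fano} together with Remark~\ref{rmk:surfaces}, concerns the converse of Hsiao's theorem. A \emph{section ring} of a projective manifold $X$ is a ring $\bigoplus_{k\ge0}H^0(X,L^k)$ with $L$ ample.

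\begin{thm}\label{intro:fano}
For every $n\ge3$ there is a Fano manifold of dimension $n$ with big tangent bundle, none of whose section rings is $D$-simple. There is no such manifold of dimension at most two.
\end{thm}

The negative statements rest on one local fact. When several invariant divisors lie over the same divisor of the quotient, an operator must be regular along all of them. Its symbol then behaves as if the quotient had an orbifold structure whose order is the sum of the multiplicities. For the positive statements we uniformize this orbifold by a complex reflection group and use the Dunkl operators of \cite{DO03}, with their parameters replaced by commuting differential operators. The relation between roots of $b$-functions and Dunkl parameters is known from the theory of radial parts, see \cite{Le09}. We use it in the opposite direction, to lift operators from the quotient.

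The paper is arranged as follows. Section~\ref{basic} fixes notation. Section~\ref{obstruction} proves the obstruction, and Section~\ref{cubic} applies it to Fano manifolds. Section~\ref{dunkl} constructs operators. The two classifications are obtained in Sections~\ref{complexity} and~\ref{sums}.

\section{Basic definitions}\label{basic}

All varieties are irreducible and defined over $\C$.

\subsection{Differential operators}
The formation of $D(R)$ commutes with localization and with \'etale extension. A differential operator on the fraction field belongs to $D(R)$ if and only if it preserves $R$. If a torus acts on $R$, then $D(R)$ is graded by its characters. The following facts are standard; the second is from \cite{Sm95}.

\begin{lemma}\label{lemma:standard}
Let $R$ be a finitely generated domain.
\begin{enumerate}
\item Let $s\neq0$ be such that $R[1/s]$ is regular. If every power of $s$ is sent to $1$ by some operator, then $R$ is $D$-simple.
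\item If $R\subset S$ is a direct summand as an $R$-module and $S$ is $D$-simple, then $R$ is $D$-simple.
\item $D$-simplicity is Zariski local. It passes from $R$ to $R[t]$ and to any domain \'etale over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R[1/s]$ is $D$-simple and $h\ne0$, then clearing denominators shows that the ideal $D(R)h$ contains a power of $s$. This gives (1) and locality. The rest of (3) follows from (1), with $s\in R$, because operators on $R$ extend. For (2), restrict an operator of $S$ to $R$ and compose with the projection.
\end{proof}

\subsection{Symbols}
A \emph{symbol} of order $m$ on a smooth variety $Y$ is a rational section of $S^mT_Y$. Let $K=\C(Y)$ and let $P\subset Y$ be a prime divisor. Choose \'etale coordinates $z,y_1,y_2,\dots$ at the generic point of $P$, with $P=\{z=0\}$.

\begin{definition}
For an integer $M\ge1$ and a nonzero symbol $\sigma=\sum c_{j,\beta}\,\partial_z^j\partial_y^\beta$, put
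\[
\ord_P^M\sigma=\min_{j,\beta}\Big(\ord_Pc_{j,\beta}-j\Big(1-\frac1M\Big)\Big).
\]
\end{definition}

Then $M\ord^M_P\sigma$ is the vanishing order of the pull-back of $\sigma$ to the cover $z=t^M$. So $\ord_P^M$ is independent of the coordinates and additive on products. It is nonincreasing in $M$. The condition $\ord_P^M\sigma\ge0$ defines orbifold tensors in the sense of Campana \cite{Ca11}.

Suppose that $Y$ is a projective curve or a projective space, and that integers $M_P\ge1$ are given, almost all equal to $1$. We set
\[
\deg_M\sigma=\sum_P(\ord_P^{M_P}\sigma)\deg P .
\]
This is additive on products and vanishes on rational functions. On a curve of genus $g$, a symbol of order $m$ satisfies
\begin{equation}\label{eq:curve}
\deg_M\sigma=m\Big(2-2g-\sum_p\Big(1-\frac1{M_p}\Big)\Big).
\end{equation}

\subsection{Indicial polynomials}
Let $\theta$ be a finite, possibly empty, set of central variables. Let $N=\sum_\gamma N^{(\gamma)}\theta^\gamma$ be a nonzero element of $D(K)[\theta]$. A \emph{leading symbol} of $N$ is the principal symbol of a coefficient $N^{(\gamma)}$ of maximal order. In the coordinates above write
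\[
N=\sum_\beta N_\beta\,\partial_y^\beta,\qquad N_\beta=\sum_j b_{j,\beta}\,(z\partial_z)^j,\qquad b_{j,\beta}\in K[\theta].
\]
For $N_\beta\neq0$, let $a_\beta$ be the least order along $P$ of a coefficient of one of the $b_{j,\beta}$, and put
\[
I_\beta(s,\theta)=\sum_j(z^{-a_\beta}b_{j,\beta})|_P\;s^j\in\C(P)[s,\theta].
\]
This polynomial is nonzero, and
\begin{equation}\label{eq:indicial}
N_\beta(z^s)=\big(I_\beta(s,\theta)+O(z)\big)z^{s+a_\beta}.
\end{equation}

\begin{lemma}\label{lemma:indicial}
With this notation, the following hold.
\begin{enumerate}
\item Let $\mathcal F,\mathcal F'$ be $\cO_{Y,P}$-submodules of a $D(K)[\theta]$-module, both stable under all $\partial_{y_i}$. If $N\mathcal F\subset\mathcal F'$, then $N_\beta\mathcal F\subset\mathcal F'$ for every $\beta$.
\item Let $\nu\in\mathbb Q$. If $\deg_sI_\beta\ge M(\nu-a_\beta)$ whenever $N_\beta\neq0$, then every leading symbol $\sigma$ of $N$ satisfies $\ord_P^M\sigma\ge\nu$.
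\end{enumerate}
\end{lemma}

\begin{proof}
If $|\beta|$ is maximal, then $\beta!\,N_\beta$ is an iterated commutator of $N$ with the $y_i$, so it maps $\mathcal F$ to $\mathcal F'$. Subtracting $N_\beta\partial_y^\beta$ and repeating proves (1).

For (2), let $m$ be the order of $\sigma$ and put $j=m-|\beta|$. Since $\deg_sI_\beta\le j$, we have $a_\beta\ge\nu-j/M$. The coefficient of $\partial_z^j\partial_y^\beta$ in $\sigma$ is a coefficient of $z^jb_{j,\beta}$. Its order is therefore at least $\nu+j(1-1/M)$.
\end{proof}

\section{Operators on varieties with a torus action}\label{obstruction}

Let $X=\Spec R$ be normal, with an effective action of a torus $\T$ with character lattice $\Lambda$. Let $Y$ be a smooth variety with function field $K=\C(X)^\T$. For a prime divisor $P\subset Y$ we define the invariant divisors $E$ lying over $P$, their multiplicities $\mu_E$ and the sum $M_P$ as in the introduction.

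Inverting the nonzero homogeneous elements of $R$ gives a ring $K[\Lambda]=\bigoplus_uK\chi^u$. The operators of weight zero on it form the ring $D(K)[\theta]$. Here $D(K)$ commutes with the $\chi^u$, and the Euler operators $\theta$ act on $K\chi^u$ by the coordinates of $u$.

\begin{prop}\label{prop:obstruction}
Let $N\in D(R)$ be nonzero of weight zero, and let $h\in R$ be a nonzero homogeneous element with $N(R)\subset hR$. Let $\sigma$ be a leading symbol of $N$. Then for every $P$ with $M_P\ge1$,
\[
\ord_P^{M_P}\sigma\ \ge\ \nu_P:=\min_{E\text{ over }P}\frac{\ord_Eh}{\mu_E}.
\]
\end{prop}

\begin{proof}
Let $E$ lie over $P$. Since $E$ is invariant, the order along $E$ of an element of $K[\Lambda]$ is the least order of its homogeneous components. Hence $\ord_E$ is determined by the linear form
\[
\lambda_E(s,u)=\ord_E(z^s\chi^u)=\mu_Es+\ord_E\chi^u
\]
on $\Z\times\Lambda$, and this form is surjective onto $\Z$. It follows that distinct divisors over $P$ give nonproportional forms.

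The operator $h^{-1}N$ belongs to $D(R)$, so it preserves $\cO_{X,E}$. Thus $N$ maps $\{\ord_E\ge0\}\subset K[\Lambda]$ into $\{\ord_E\ge\ord_Eh\}$. Both sets are $\cO_{Y,P}$-modules stable under the $\partial_{y_i}$. By Lemma~\ref{lemma:indicial}(1), each $N_\beta$ has the same property. Now (\ref{eq:indicial}) shows that $I_\beta(s,u)=0$ for all $(s,u)\in\Z\times\Lambda$ such that
\[
0\le\lambda_E(s,u)<\ord_Eh-\mu_Ea_\beta .
\]
For an integer $n$, the lattice points of the hyperplane $\lambda_E=n$ are Zariski dense in it. So $I_\beta$ is divisible by $\lambda_E-n$ for every $n$ in the above range. As $E$ and $n$ vary these factors are pairwise coprime, and each has degree one in $s$. Therefore
\[
\deg_sI_\beta\ge\sum_E(\ord_Eh-\mu_Ea_\beta)\ge M_P(\nu_P-a_\beta),
\]
and Lemma~\ref{lemma:indicial}(2) applies.
\end{proof}

\begin{cor}\label{cor:obstruction}
Assume that $Y$ is a projective curve or a projective space of positive dimension, and that $M_P\ge1$ for all $P$. If $R$ is $D$-simple, then there is a nonzero symbol $\sigma$ on $Y$ with $\deg_M\sigma>0$.
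\end{cor}

\begin{proof}
Fix $P_0$ and a nonzero homogeneous $h\in R$ vanishing on all the divisors over $P_0$. Choose a homogeneous $\delta\in D(R)$ with $\delta(h)=1$, and apply the proposition to $N=h\delta$. All the $\nu_P$ are nonnegative and $\nu_{P_0}>0$.
\end{proof}

\section{Fano manifolds with big tangent bundle}\label{cubic}

Let $Z\subset\P^2$ be a smooth cubic and let $Z^\vee$ be the dual sextic. The proof of the next result adapts to an orbifold the method of \cite{HLS22}, which uses the divisor swept out by the conormals of a family of rational curves.

\begin{prop}\label{prop:cubic}
Put $M_Z=2$ and $M_P=1$ for $P\neq Z$. Then every nonzero symbol $\sigma$ on $\P^2$ satisfies $\deg_M\sigma\le0$.
\end{prop}

\begin{proof}
A symbol is a binary form over $\C(\P^2)$. By additivity we may assume that it is irreducible, of order $m\ge1$. It then defines a prime divisor $\Gamma$ in the variety of flags $(x,L)$, of degree $m$ in the line $L$ and of some degree $b$ in the point $x$. An equation of $\Gamma$ is a section $\sigma_\Gamma$ of $S^mT_{\P^2}(b-m)$ with no divisorial zeros, and $\sigma_\Gamma/\sigma$ is a rational section of $\cO(b-m)$. Put $c=-\ord_Z^2\sigma_\Gamma\ge0$. Then
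\begin{equation}\label{eq:degree}
\deg_M\sigma=m-b-3c .
\end{equation}
Near a general point $p\in Z$ write $\sigma_\Gamma=\sum c_j\partial_z^j\partial_y^{m-j}$, where $Z=\{z=0\}$. By definition $\ord_Zc_j\ge j/2-c$.

Suppose first that $\Gamma=\Gamma_0:=\{(x,L):L\in Z^\vee\}$, so that $(b,m)=(0,6)$. The pencil of lines through $p$ meets $Z^\vee$ with multiplicity exactly two at the tangent line $T_pZ$. Hence $c_4(p)\ne0$, which gives $c\ge2$. By (\ref{eq:degree}) we get $\deg_M\sigma\le0$.

Suppose now that $\Gamma\ne\Gamma_0$, and let $L=T_pZ$. The curves $\{(x,L):x\in L\}$ sweep out $\Gamma_0$ as $p$ varies. So for general $p$ this curve is not contained in $\Gamma$, and it meets $\Gamma$ in $b$ points, counted with multiplicity. If $l$ is a local equation of $L$, then near $p$ the intersection is defined on $L$ by
\[
\sum_jc_j\,(\partial_zl)^j(\partial_yl)^{m-j}.
\]
On $L$, the function $z$ vanishes to order two at $p$, and $\partial_yl$ vanishes at $p$. So each term vanishes to order at least $(j-2c)+(m-j)$. Thus $b\ge m-2c$, and (\ref{eq:degree}) gives $\deg_M\sigma\le-c\le0$.
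\end{proof}

Place $Z=\{x_0=F(x_1,x_2,x_3)=0\}$ in $\P^3$ and let $X$ be the blow-up of $\P^3$ along $Z$. Write $H$ for the hyperplane class and $E$ for the exceptional divisor. The classes $H$ and $3H-E$ are base point free and independent, so their sum $-K_X$ is ample.

\begin{thm}\label{thm:fano}
For every $k\ge0$, the Fano manifold $X\times\P^k$ has big tangent bundle, and none of its section rings is $D$-simple.
\end{thm}

\begin{proof}
The bigness of $T_X$ is known \cite{KKL}; here is a direct argument. The vector fields $v_i=x_0\,\partial/\partial x_i$, $i=1,2,3$, vanish on the plane $x_0=0$ and lift to $X$. At a general point of $E$, take coordinates $w=x_0/x_3$, $u=F/(x_0x_3^2)$ and a coordinate $y$ along $Z$. Then $E=\{w=0\}$ and
\[
v_i|_E=x_3^{-2}\,\frac{\partial F}{\partial x_i}\,\partial_u .
\]
If $F^\vee$ is an equation of $Z^\vee$, it follows that $F^\vee(v_1,v_2,v_3)$ vanishes along $E$, as well as along the strict transform of the plane. So $H^0(X,S^6T_X(-H))\neq0$. If $k>0$, multiply by a vector field on $\P^k$ vanishing on a hyperplane. In all cases we obtain a nonzero symmetric tensor vanishing on a big divisor. A positive multiple of the tautological class is then the sum of an effective divisor and the pull-back of an ample one. Since this class is also relatively ample, it is big.

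Let $R$ be a section ring of $X\times\P^k$. Consider the torus generated by the grading, the scaling of $x_0$ and the torus of $\P^k$. Its field of invariants is the function field of the plane $Y=\P^2$ with coordinates $(x_1:x_2:x_3)$. The only invariant divisor over a curve $P\ne Z$ comes from the cone over $P$. Over $Z$ there are two, coming from the cone over $Z$ and from $E$. All the multiplicities equal one. So $M_Z=2$ and $M_P=1$ otherwise. By Corollary~\ref{cor:obstruction} and Proposition~\ref{prop:cubic}, $R$ is not $D$-simple.
\end{proof}

\begin{remark}\label{rmk:surfaces}
A del Pezzo surface with big tangent bundle has degree at least five \cite{HLS22,Ma21}. Either it is toric, or its Cox ring is the Pl\"ucker ring of ${\rm Gr}(2,5)$ \cite{BP04}, which is a ring of ${\rm SL}_2$-invariants. In both cases, as for $\P^1$, all section rings are direct summands of polynomial rings. Hence they are $D$-simple.
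\end{remark}

\section{Dunkl operators}\label{dunkl}

Let $G\subset{\rm GL}(V)$ be a finite complex reflection group and let $A=\C[V]^G$. Divide the reflecting hyperplanes into $G$-stable classes $\mathcal C_1,\dots,\mathcal C_t$, in such a way that the pointwise stabilizer $G_H$ has the same order $M_i$ for all $H\in\mathcal C_i$. Choose linear equations $\alpha_H$ and put
\[
F_i=\prod_{H\in\mathcal C_i}\alpha_H,\qquad \ell_i=F_i^{M_i}\in A,\qquad \ell=\ell_1\cdots\ell_t .
\]
For $H\in\mathcal C_i$ and $j\in\Z/M_i$, let $\varepsilon_{H,j}$ be the projector onto the functions which transform under $G_H$ as $\alpha_H^j$ does. Given complex numbers $k_{i,j}$ and $\xi\in V$, set
\[
\nabla_\xi=\partial_\xi+\sum_i\sum_{H\in\mathcal C_i}\frac{\alpha_H(\xi)}{\alpha_H}\sum_{j\in\Z/M_i}M_ik_{i,j}\,\varepsilon_{H,j}.
\]
Dunkl and Opdam \cite{DO03} proved that, when all $k_{i,0}$ vanish, these operators commute and depend $G$-equivariantly on $\xi$. The same holds for arbitrary $k_{i,0}$, because formal conjugation by $\ell_i^{c}$ subtracts $c$ from all the $k_{i,j}$.

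We use as parameters the \emph{exponents}
\[
e_{i,r}=\frac r{M_i}-k_{i,-r},\qquad 0\le r<M_i .
\]
Fix a nonzero $Q\in(S^nV)^G$. On invariant functions, $Q(\nabla)$ acts as a differential operator $L_e\in D(A[1/\ell])$. It depends polynomially on $e$, is homogeneous of degree $-n$, and has principal symbol $Q$. For $c\in\C^t$, write $\ell^c=\prod\ell_i^{c_i}$ and $(e+c)_{i,r}=e_{i,r}+c_i$. Then
\begin{equation}\label{eq:shift}
L_{e+c}=\ell^{c}\,L_e\,\ell^{-c}.
\end{equation}

Symmetries of the following kind are known for spherical Cherednik algebras, see \cite{BC11}. We prove the form that we need.

\begin{lemma}\label{lemma:symmetric}
The operators $L_e$ have the following properties.
\begin{enumerate}
\item If for each $i$ one of the exponents $e_{i,r}$ is zero, then $L_e$ preserves $A$.
\item For each $i$, the operator $L_e$ is symmetric in $e_{i,0},\dots,e_{i,M_i-1}$.
\end{enumerate}
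\end{lemma}

\begin{proof}
Suppose that $e_{i,r_i}=0$ for all $i$, and put $\Phi=\prod F_i^{-r_i}$. For $H\in\mathcal C_i$, the function $\Phi$ transforms under $G_H$ as $\alpha_H^{-r_i}$. Hence
\[
\Phi^{-1}\nabla_\xi\,\Phi=\partial_\xi+\sum_i\sum_{H\in\mathcal C_i}\frac{\alpha_H(\xi)}{\alpha_H}\sum_j(M_ik_{i,j-r_i}-r_i)\,\varepsilon_{H,j}.
\]
The coefficient of $\varepsilon_{H,0}$ is $-M_ie_{i,r_i}=0$. For $j\ne0$, the projector $\varepsilon_{H,j}$ maps polynomials to multiples of $\alpha_H$. So $\nabla_\xi$ preserves $\Phi\,\C[V]$. An invariant element of this space has order along $H$ divisible by $M_i$ and greater than $-M_i$, so it lies in $A$. This proves (1).

For (2) we may assume, by density, that for each $i$ the $e_{i,r}$ are distinct modulo $\Z$. Let $e'$ be obtained from $e$ by permuting the exponents within each class, and suppose that $N=L_e-L_{e'}$ is nonzero. It has order $m<n$. By (1) and (\ref{eq:shift}), it preserves $\ell^cA$ whenever each $c_i$ is one of the $e_{i,r}$.

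Let $P$ be a component of $\{\ell_i=0\}\subset V/G$, with local equation $z=\ell_i$. Conjugating $N$ by powers of the other $\ell_{i'}$ does not change its principal symbol $\sigma$. So we may assume that $N$ preserves $z^{e_{i,r}}\cO_P$ for every $r$. By Lemma~\ref{lemma:indicial}(1) and (\ref{eq:indicial}), each $I_\beta$ vanishes at $e_{i,r}+j$ for all $r$ and all integers $j$ with $0\le j<-a_\beta$. Thus $\deg I_\beta\ge-M_ia_\beta$, and $\ord_P^{M_i}\sigma\ge0$.

It follows that the pull-back of $\sigma$ to $V$ is regular in codimension one, hence polynomial. A polynomial symbol of order $m$ has degree at least $-m$. This contradicts the fact that $\sigma$ has degree $-n$.
\end{proof}

We now attach exponents to certain polynomials. A \emph{block} of degree $M$ is a polynomial ring $\C[x]$ together with an element $f$ of one of the two kinds below. In each case $\C[x]$ is free over $\C[f]$, with a basis $\mathcal B$ containing $1$. To each element $\psi=f^bB$, with $b\ge0$ and $B\in\mathcal B$, we attach a multiset $e(\psi)$ of $M$ rational numbers.
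\begin{itemize}
\item $f=\prod x_j^{l_j}$ is a monomial of degree $M$, with all $l_j\ge1$. The basis $\mathcal B$ consists of the monomials not divisible by $f$, and
\[
e(x^a)=\Big\{\frac{r-a_j}{l_j}\ :\ \text{all }j,\ 0\le r<l_j\Big\}.
\]
\item $f=x_1^2+\dots+x_d^2$ and $M=2$. Here $\mathcal B$ is a homogeneous basis of the harmonic polynomials, and
\[
e(f^bB)=\{-b,\ 1-d/2-\deg B-b\}.
\]
\end{itemize}

\begin{lemma}\label{lemma:block}
Every block has the following properties.
\begin{enumerate}
\item $e(f\psi)=e(\psi)-1$, and $0\in e(B)$ for all $B\in\mathcal B$.
\item For every symmetric polynomial $s$ in $M$ variables, the linear map $\psi\mapsto s(e(\psi))\,\psi$ is a differential operator on $\C[x]$.
\item The multiset $e(1)$ can be ordered so that $e_0=0$ and $e_r\le r/M$ for all $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For a monomial, the map in (2) is a polynomial in the $x_j\partial_j$. For the quadric, the sum and the product of the two exponents are the eigenvalues of $1-d/2-\sum x_j\partial_j$ and of $\frac14f\sum\partial_j^2$. Item (3) is clear for the quadric. For a monomial and $0\le r<M$, the number of elements of $e(1)$ which are at most $r/M$ is $\sum_j(\lfloor l_jr/M\rfloor+1)>r$. So the increasing order works.
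\end{proof}

\begin{thm}\label{thm:lift}
Let $f_1,\dots,f_t$ be blocks of degrees $M_1,\dots,M_t$ in disjoint sets of variables $x$. If
\[
R=A[x]/(f_1-\ell_1,\dots,f_t-\ell_t)
\]
is a domain, then it is $D$-simple.
\end{thm}

\begin{proof}
We first lift the operators. For a product $\psi=\psi_1\cdots\psi_t$ of elements as above, one from each block, put $e(\psi)=(e(\psi_1),\dots,e(\psi_t))$. By Lemmas~\ref{lemma:symmetric}(2) and~\ref{lemma:block}(2), the formula
\[
\delta_Q(\varphi\,\psi)=L_{e(\psi)}(\varphi)\,\psi,\qquad\varphi\in A[1/\ell],
\]
defines a differential operator on $A[1/\ell][x]$. By (\ref{eq:shift}) and Lemma~\ref{lemma:block}(1) we have $L_{e(\psi)}\ell_i=\ell_iL_{e(f_i\psi)}$. Therefore
\[
\delta_Q\big((f_i-\ell_i)\varphi\psi\big)=(f_i-\ell_i)\,L_{e(f_i\psi)}(\varphi)\,\psi ,
\]
and $\delta_Q$ descends to $R[1/\ell]$. As an $A$-module, $R$ is generated by the products $B$ of basis elements. Each $L_{e(B)}$ preserves $A$, by Lemmas~\ref{lemma:block}(1) and~\ref{lemma:symmetric}(1). Hence $\delta_Q\in D(R)$.

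On the subring $A$, the operator $\delta_Q$ acts as $L_{e(1)}$. By Lemma~\ref{lemma:block}(3), this is $Q(\nabla)$ for real parameters with $k_{i,0}=0$ and all $k_{i,j}\ge0$. We now use the positivity argument of \cite{DO03}. If $(\xi_a)$ and $(v_a)$ are dual bases of $V$ and $V^*$, then
\[
\sum_av_a\nabla_{\xi_a}=\sum_av_a\partial_{\xi_a}+\sum_{i}\sum_{H\in\mathcal C_i}\sum_jM_ik_{i,j}\,\varepsilon_{H,j}.
\]
The $\varepsilon_{H,j}$ are orthogonal projectors for a $G$-invariant Hermitian product. So the right hand side is injective on homogeneous polynomials of positive degree. By induction on the degree, for every nonzero homogeneous $h\in\C[V]$ there is a homogeneous $Q$ with $Q(\nabla)h=1$. If $h$ is invariant, we can average $Q$ over $G$.

In particular, every power of $\ell$ is sent to $1$ by some $\delta_Q$. The ring $R[1/\ell]$ is regular, because $f_i$ has no critical point outside $f_i=0$. We conclude by Lemma~\ref{lemma:standard}(1).
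\end{proof}

\begin{cor}\label{cor:ADE}
The following hypersurfaces are $D$-simple:
\begin{enumerate}
\item $f_1+f_2+f_3=0$, where the $f_i$ are blocks in disjoint variables whose degrees satisfy $1/M_1+1/M_2+1/M_3>1$;
\item $g(y_1,y_2)+x_1^2+\dots+x_d^2=0$, where $d\ge1$ and $g$ is the normal form of a simple plane curve singularity.
\end{enumerate}
\end{cor}

\begin{proof}
These hypersurfaces are positively graded and smooth in codimension one, so their rings are domains. In (1) we may assume that all $M_i\ge2$, since otherwise the ring is polynomial.

Consider the Kleinian singularity $S=V/\Gamma$, with $V=\C^2$, given by $u_1^{M_1}+u_2^{M_2}+u_3^{M_3}=0$ in case (1) and by $g+u_1^2=0$ in case (2). In the latter case put $M_1=2$. The group $\prod\mu_{M_i}$ acts on $S$ by scaling the $u_i$, and the quotient is a plane. Its lifts to the universal cover $V\setminus0$ of $S\setminus0$ commute with homotheties, so they form a finite subgroup $G\subset{\rm GL}(V)$. Since $V/G$ is smooth, $G$ is a reflection group.

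The map $V\to S$ is \'etale in codimension one. So the reflecting lines are the zeros of the $u_i$, their orders are the $M_i$, and we may take $F_i=u_i$. In case (1) we get $A=\C[\ell_1,\ell_2,\ell_3]/(\ell_1+\ell_2+\ell_3)$. In case (2) we get $A=\C[y_1,y_2]$ and $\ell_1=-g$. Now apply Theorem~\ref{thm:lift}.
\end{proof}

\section{Actions of complexity one}\label{complexity}

Let $X=\Spec R$ be normal, with an effective torus action of complexity one, and let $C$ be the associated projective curve. We recall the description of Altmann and Hausen \cite{AH06}. There are a nonempty open subset $C_0\subset C$, elements $\rho_1,\dots,\rho_s\in\Lambda^*$, and nonempty finite sets $\mathcal V_p\subset\Lambda^*_{\mathbb Q}$ for $p\in C_0$, almost all equal to $\{0\}$, such that
\begin{equation}\label{eq:AH}
\varphi\chi^u\in R\iff
\begin{cases}
\langle\rho_k,u\rangle\ge0&\text{for all }k,\\
\ord_p\varphi+\langle v,u\rangle\ge0&\text{for all }p\in C_0,\ v\in\mathcal V_p .
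\end{cases}
\end{equation}
Here $\mathcal V_p$ is the set of vertices of the coefficient at $p$ of a polyhedral divisor. The invariant prime divisors over $p\in C_0$ correspond to these vertices, and the multiplicity attached to $v$ is the least positive integer $l$ with $lv\in\Lambda^*$, see \cite{PS11}. No divisor lies over a point outside $C_0$.

\begin{thm}\label{thm:one}
The ring $R$ is $D$-simple if and only if either $M_p=0$ for some $p$, or $C\simeq\P^1$, all $M_p$ are positive and $\sum_p(1-1/M_p)<2$.
\end{thm}

\begin{proof}
Suppose that some $M_p$ vanishes, so that $C_0$ is affine. Each $p\in C_0$ has an affine neighborhood $U$ with an \'etale coordinate $z$ vanishing only at $p$, and with $\mathcal V_q=\{0\}$ for $q\in U\setminus p$. By (\ref{eq:AH}), the part of $X$ over $U$ is \'etale over a normal affine toric variety, whose ring is spanned by monomials $z^j\chi^u$. Normal toric rings are direct summands of regular rings. So $R$ is $D$-simple by Lemma~\ref{lemma:standard}.

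From now on $C_0=C$. If $R$ is $D$-simple, then Corollary~\ref{cor:obstruction} and (\ref{eq:curve}) give $\sum(1-1/M_p)<2-2g$. This is the stated condition.

Conversely, assume the condition. We embed $R$ as a direct summand in a trinomial ring, following the description of Cox rings in \cite{HS10}. Choose distinct points $p_1,p_2,p_3$ such that $M_p=1$ at all other points. At those other points $\mathcal V_p$ is a single lattice vector. After multiplying the $\chi^u$ by suitable rational functions, which translates $\mathcal V_{p_1}$ by a lattice vector, we may assume that all these vectors are zero.

Let $z_i$ be a linear form on $\P^1$ vanishing at $p_i$, with $z_1+z_2+z_3=0$. Write $\mathcal V_{p_i}=\{v_{ij}\}$, with multiplicities $l_{ij}$. Put $f_i=\prod_jx_{ij}^{l_{ij}}$ and
\[
S=\C[x_{ij}]/(f_1+f_2+f_3)\otimes\C[w_1,\dots,w_s]\otimes\C[\Lambda].
\]
Since $\deg f_i=M_{p_i}$, the ring $S$ is $D$-simple by Corollary~\ref{cor:ADE} and Lemma~\ref{lemma:standard}.

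Consider the monomials $z_1^{n_1}z_2^{n_2}z_3^{n_3}\chi^u$ with $n_i\in\Z$ and $n_1+n_2+n_3=0$. The rule
\[
z_1^{n_1}z_2^{n_2}z_3^{n_3}\chi^u\longmapsto\prod_{i,j}x_{ij}^{\,l_{ij}(n_i+\langle v_{ij},u\rangle)}\prod_kw_k^{\langle\rho_k,u\rangle}\cdot\chi^u
\]
sends $z_i/z_j$ to $f_i/f_j$ and defines an embedding of $\C(C)[\Lambda]$ into the fraction field of $S$. By (\ref{eq:AH}), $R$ is spanned by the monomials for which all the exponents of the $x_{ij}$ and $w_k$ are nonnegative.

Grade $S$ by the quotient of the lattice of all exponent vectors by the sublattice of those which occur in the rule. The relation $f_1+f_2+f_3$ is homogeneous, and the part of degree zero is the image of $R$. So $R$ is a direct summand of $S$, and it is $D$-simple.
\end{proof}

\section{Sums of monomials}\label{sums}

For $a=(a_1,\dots,a_r)$, with $r\ge3$ and $a_i\ge1$, let $X_a$ be the smooth locus of the normal hypersurface $x_1^{a_1}+\dots+x_r^{a_r}=0$. We grade it by $\deg x_i=1/a_i$. A \emph{negative symbol} on $X_a$ is a nonzero regular section of some $S^mT_{X_a}$ which is homogeneous of negative degree. We also view it as a function on $T^*X_a$.

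\begin{lemma}\label{lemma:reduce}
Assume that $X_a$ carries a negative symbol.
\begin{enumerate}
\item If $1\le a_i'\le a_i$ for all $i$, then $X_{a'}$ carries a negative symbol.
\item If $r\ge4$ and $a_{r-1}=a_r=2$, then $X_{(a_1,\dots,a_{r-1})}$ carries a negative symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take the product of the translates of the symbol under $\prod\mu_{a_i}$. It descends to a symbol on the hyperplane $\sum y_i=0$, where $y_i=x_i^{a_i}$. This symbol satisfies $\ord^{a_i}\ge0$ along $y_i=0$ and is regular elsewhere. Since $\ord^{a_i'}\ge\ord^{a_i}$, its pull-back to $X_{a'}$ is regular.

(2) Let ${\rm SO}_2$ rotate the last two coordinates and let $\iota$ change the sign of $x_r$. Choose a negative symbol which is an eigenvector of ${\rm SO}_2$ and multiply it by its transform under $\iota$. We get a negative symbol $\sigma$ invariant under ${\rm SO}_2$.

Let $\vartheta$ be the symbol of the rotation field; it is invariant and has degree zero. The field vanishes in codimension two, so $\{\vartheta=0\}$ is a reduced irreducible divisor in $T^*X_a$. Dividing by a power of $\vartheta$, we may assume that $\sigma$ does not vanish identically on it.

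The fixed locus of $\iota$ in $T^*X_a$ is the cotangent bundle of $\{x_r=0\}=X_{(a_1,\dots,a_{r-1})}$. It has codimension two and lies in $\{\vartheta=0\}$. The rotation field is generically transverse to $\{x_r=0\}$, so the translates of this fixed locus are dense in $\{\vartheta=0\}$. Hence the restriction of $\sigma$ to the fixed locus is nonzero.
\end{proof}

\begin{prop}\label{prop:negative}
Assume that all $a_i\ge2$. If $X_a$ carries a negative symbol, then up to order $a=(b,c,2,\dots,2)$ with $1/b+1/c>1/2$.
\end{prop}

\begin{proof}
Suppose not. If at least three entries exceed $2$, Lemma~\ref{lemma:reduce} reduces us to $a=(3,3,3)$ or $a=(3,3,3,2)$. Otherwise it reduces us to $a=(b,c,2)$ with $1/b+1/c\le1/2$.

In each case we take a norm and descend to a vector space $W$. For $r=3$, let $W$ be the plane $y_1+y_2+y_3=0$, and give the three points $y_i=0$ of $\P(W)$ the multiplicities $a_i$. For $a=(3,3,3,2)$, let $W$ have coordinates $x_1,x_2,x_3$, and give the Fermat cubic in $\P(W)$ the multiplicity $2$. All the other $M_P$ equal $1$. We obtain a nonzero symbol on $W$, homogeneous of degree $-j<0$, with $\ord^{M_P}\ge0$ along the cone over every $P$.

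The Euler field is nonzero along these cones and tangent to them. So these inequalities persist if we divide the symbol by the highest possible power of the Euler field and then reduce modulo this field. The result is a nonzero section of some $S^mT_{\P(W)}(-j)$ with $\ord_P^{M_P}\ge0$ for all $P$. Multiplying by a form of degree $j$ gives a symbol on $\P(W)$ with $\deg_M>0$. This contradicts (\ref{eq:curve}) when $r=3$, and Proposition~\ref{prop:cubic} when $a=(3,3,3,2)$.
\end{proof}

The tuples in the conclusion of Proposition~\ref{prop:negative} are exactly those for which the Brieskorn--Pham singularity is simple. We can now finish the classification.

\begin{thm}\label{thm:sums}
Let $f_1,\dots,f_r$, $r\ge3$, be monomials in disjoint sets of variables, of degrees $M_i\ge2$. The ring $R=\C[x]/(f_1+\dots+f_r)$ is $D$-simple if and only if, up to order, $(M_1,\dots,M_r)=(b,c,2,\dots,2)$ with $1/b+1/c>1/2$.
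\end{thm}

\begin{proof}
By Lemma~\ref{lemma:standard} we may assume that every variable occurs. If the degrees are as stated, then $f_3+\dots+f_r$ is a nondegenerate quadratic form, and Corollary~\ref{cor:ADE}(1) applies.

Conversely, assume that $R$ is $D$-simple. Note that $R$ is normal, since its singular locus lies in $f_1=\dots=f_r=0$. Write $f_i=\prod_jx_{ij}^{l_{ij}}=y_i^{d_i}$, where $d_i=\gcd_jl_{ij}$. The diagonal transformations which fix all the monomials $y_i$ form a torus $\T$. The map $(y_1,\dots,y_r)$ from $\Spec R$ onto the hypersurface $\sum y_i^{d_i}=0$ is flat, and it is a trivial $\T$-bundle where $y_1\cdots y_r\neq0$. So we may take $Y=X_d$ in Section~\ref{obstruction}. The divisors over a component $P$ of $\{y_i=0\}$ are cut out by the $x_{ij}$ and have multiplicities $l_{ij}/d_i$. Thus $M_P=M_i/d_i$ for these components, and $M_P=1$ for all other $P$.

Grade $R$ by $\deg x_{ij}=1/M_i$. There is an operator $N$ with $N(f_1)=1$, and we can take it of degree $-1$ and of weight zero for $\T$. Choose the $\chi^u$ to be monomials. Then a leading symbol $\sigma$ of $N$ has degree $-1$. By Proposition~\ref{prop:obstruction} with $h=1$, it satisfies $\ord_P^{M_P}\sigma\ge0$ for every $P$.

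The cover given by $y_i=x_i^{M_i/d_i}$ has ramification index $M_P$ over each $P$. So $\sigma$ pulls back to a negative symbol on $X_{(M_1,\dots,M_r)}$, and Proposition~\ref{prop:negative} gives the result.
\end{proof}

\begin{remark}
Theorem~\ref{intro:sums} suggests that an isolated hypersurface singularity of dimension at least two is $D$-simple only if it is simple. We do not prove this in general, even for weighted homogeneous equations.
\end{remark}

\end{document}
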